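\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\iI}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\res}{{\rm res}}

\begin{document}

\title{On the Poisson-Nernst-Planck-Fourier system\\ with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson-Nernst-Planck-Fourier system describes the transport of ions at variable temperature. Its global solvability is known near equilibrium, and the case of arbitrary data was left open by Hsieh, Lin, Liu and Liu. We construct global entropy solutions with almost everywhere positive temperature in bounded three-dimensional domains, for all data of finite energy and entropy. The heat conductivity is constant, vacuum is allowed, and the number of species and their valences are arbitrary. For the solvent-free system with equal mobilities and specific heats studied by those authors, the solutions conserve the total energy. In a solvent at rest with positive heat capacity, the mobilities and specific heats are arbitrary and the energy inequality holds. We also prove weak-strong uniqueness. The main tool is an estimate of the electric force and of the pressure which uses no bound on the temperature.
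\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K51; 35K65; 35Q79; 78A57.

\section{Introduction}\label{sec:intro}

We consider $N$ ionic species which diffuse, move in their own electric field and exchange heat. Their evolution is governed by the Poisson-Nernst-Planck-Fourier (PNPF) system
\begin{align}
&\partial_t\rho_i+\dive j_i=0,\qquad j_i=-D_i\big(\nabla(\rho_i\theta)+z_i\rho_i\nabla\phi\big),\qquad i=1,\dots,N,\label{eq1}\\
&-\Delta\phi=\sum_i z_i\rho_i+f,\label{eq2}\\
&\partial_t\Big(c_0\theta+\sum_i c_i\rho_i\theta\Big)+\dive\Big(\theta\sum_i(c_i+1)j_i-k\nabla\theta\Big)=-\sum_i z_ij_i\cdot\nabla\phi\label{eq3}
\end{align}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^3$ is a smooth bounded domain. Sums run over $i=1,\dots,N$. The unknowns are the densities $\rho_i$, the absolute temperature $\theta$ and the electric potential $\phi$. The constants $z_i$, $D_i$, $c_i$ are the valence, the mobility and the specific heat of the $i$-th species. Moreover, $k$ is the heat conductivity, $f$ is a fixed charge, and $c_0\ge0$ is the heat capacity of the solvent, which is taken to be at rest.

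The model was derived by Liu, Wu and Liu \cite{LWL} from an energetic variational principle. Each species behaves as an ideal gas with pressure $\rho_i\theta$, and friction balances the pressure gradient and the electric force. Equation \eqref{eq3} accounts for the transport of enthalpy, for Fourier's law and for Joule heating. The system with $c_0>0$ is the one used in the computations of \cite[Sec.~4]{LWL}. The solvent-free version $c_0=0$ is derived in \cite{HLLL}.

The global results available for this system are perturbative. Hsieh, Lin, Liu and Liu \cite{HLLL} treated data in $\R^3$ which are $H^2$-close to a constant state, for two species with $c_0=0$, $D_1=D_2$ and $c_1=c_2>1$. Jiang, Luo and Zhang \cite{JLZ} proved the stability of a class of constant states in the presence of a Stokes flow of the solvent. In \cite[Sec.~6]{HLLL} the case of arbitrary data is singled out as open, because parabolicity degenerates and no maximum principle bounds the temperature from below.

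For the isothermal system, by contrast, large weak solutions exist in every dimension \cite{BFPR}. Large-data results for related non-isothermal diffusion systems either omit the electric field \cite{FJSZ,FHKM,ZJ} or concern mixtures whose concentrations are bounded by construction \cite{BPZ}. For a single uncharged gas, positivity of the temperature is studied in \cite{LLT}, and local-in-time weak solutions with Brinkman's law are obtained in \cite{LS}. A different non-isothermal Nernst-Planck model is solved globally in \cite{AL} for initial temperatures close to their mean.

Here we solve the large-data problem in a class of \emph{entropy solutions} (Theorem~\ref{th:ex}), and we show that these coincide with the classical solution as long as the latter exists (Theorem~\ref{th:ws}). As in the theory of heat-conducting fluids \cite{FN,FN2} and of some phase-field systems \cite{LRS}, equation \eqref{eq3} is expressed by a local entropy inequality and a balance of total energy. To our knowledge, this is the first global existence theorem for the PNPF system without a smallness assumption. We do not claim that the solutions are smooth.

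The physical balance laws leave several difficulties. First, the entropy production controls the fluxes $j_i$, but not their two parts separately. At constant temperature one expands the square and uses \eqref{eq2} on the mixed term. Here this leaves the product of the charge, $\nabla\phi$ and $\nabla\log\theta$, for which no bound is available. We test \eqref{eq2} instead by a nonlinear function of the partial pressures. This bounds the electric force and the pressure, regardless of the size of $\theta$ (Lemma~\ref{lem:key}).

Second, if $c_0=0$, the energy gives no information on $\theta$ near vacuum, and the entropy flux need not be integrable. We find a second concave functional whose dissipation controls a positive power of $\theta$ (Lemma~\ref{lem:H}). Non-physical entropies were used for energy-transport systems in \cite{ZJ}; the one needed here is adapted to the constant conductivity and to the field.

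Third, the entropy density is not known to be uniformly integrable, so its balance does not give compactness of $\theta$. We use compactly supported functions of the state, in the spirit of the renormalization technique of \cite{Fi}. Finally, energy conservation requires strong convergence of $\nabla\phi$, although the charge is only bounded in $L\log L$. We obtain it from a Rellich identity with Morawetz's multiplier \cite{Mo}.

Section~\ref{sec:setting} collects the balance laws and Section~\ref{sec:results} contains the statements. In Section~\ref{sec:est} we derive uniform estimates for a time discretization, and in Section~\ref{sec:wss} we pass to the limit. Weak-strong uniqueness is proved in Section~\ref{sec:ws}, and the discrete problem is solved in Section~\ref{sec:approx}.

\section{Setting of the problem}\label{sec:setting}

\subsection{Boundary and initial conditions}

The container is impermeable and is insulated both thermally and electrically:
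\begin{equation}\label{bc}
j_i\cdot n=0,\qquad \partial_n\theta=0,\qquad \partial_n\phi=0\qquad\text{on }\partial\Omega,
\end{equation}
with $n$ the outer normal. Potentials are always normalized to have zero mean. At $t=0$ we prescribe $\rho_i=\rho_i^0$ and $\theta=\theta^0$. A superscript $0$ marks any quantity computed from these data.

\subsection{Balance laws}

We use the notation
\begin{gather*}
\tau=\log\theta,\quad p_i=\rho_i\theta,\quad p=(p_1,\dots,p_N),\quad \rho=\sum_i\rho_i,\quad P=\sum_ip_i,\\
q=\sum_iz_i\rho_i,\quad I=\sum_iz_ij_i,\quad c_V=c_0+\sum_ic_i\rho_i,\quad e=c_V\theta .
\end{gather*}
We write the fluxes as $j_i=\sqrt{p_i}\,g_i$ and set $|g|^2=\sum_i|g_i|^2$. The specific entropies, the entropy density, the entropy flux and the entropy production are
\begin{gather*}
s_i=c_i\tau-\log\rho_i=(c_i+1)\tau-\log p_i,\qquad s=c_0\tau+\sum_i\rho_is_i,\\
F=\sum_is_ij_i-k\nabla\tau,\qquad \cD=k|\nabla\tau|^2+\sum_i\frac{|g_i|^2}{D_i}.
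\end{gather*}
Products of $s_i$ with $\rho_i$, $\sqrt{p_i}$ or $j_i$ are set equal to zero where $\rho_i=0$.

Regard $s$ as a function of $U=(\rho_1,\dots,\rho_N,e)\in(0,\infty)^{N+1}$. Then $\partial_es=1/\theta$ and $\partial_{\rho_i}s=s_i-c_i-1$. Moreover $s$ is concave, since
\begin{equation}\label{hess}
-s''(U)[dU,dU]=\sum_i\frac{(d\rho_i)^2}{\rho_i}+c_V\Big(\frac{de}{e}-\frac{dc_V}{c_V}\Big)^2 .
\end{equation}
The flux law in \eqref{eq1} can be written as
\begin{equation}\label{grads}
\nabla s_i-(c_i+1)\nabla\tau-\frac{z_i\nabla\phi}{\theta}=\frac{j_i}{D_ip_i}.
\end{equation}
Hence smooth positive solutions satisfy $s_t+\dive F=\cD$. They also conserve the masses and the total energy
\[
\cE=\io\Big(e+\frac12|\nabla\phi|^2\Big).
\]
In terms of the velocities $u_i=j_i/\rho_i$, equation \eqref{eq3} takes the form used in \cite{HLLL,LWL}:
\begin{equation}\label{temp}
c_V\theta_t+\sum_i\big(c_ij_i\cdot\nabla\theta+p_i\dive u_i\big)=k\Delta\theta+\sum_i\frac{\rho_i|u_i|^2}{D_i}.
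\end{equation}

\section{Main results}\label{sec:results}

\subsection{Assumptions on coefficients and data}\label{sub:hp}

Throughout the paper,
\begin{equation}\label{coef}
k,\,D_i,\,c_i>0,\qquad z_i\in\R\setminus\{0\},\qquad c_0\ge0,\qquad f\in L^\infty(\Omega).
\end{equation}
For existence we assume one of the following conditions:
\begin{itemize}
\item[(A)] $c_0>0$;
\item[(B)] $c_0=0$, and $D_i=D$, $c_i=c>1/4$ for all $i$.
\end{itemize}
Case (B) includes the coefficients of \cite[Thm.~1]{HLLL}. The data satisfy
\begin{equation}\label{data}
\begin{gathered}
\rho_i^0\ge0,\quad\rho_i^0\not\equiv0,\quad\theta^0>0\ \text{a.e.},\qquad \rho_i^0\log\rho_i^0,\ \ c_V^0(\theta^0+|\tau^0|)\in L^1(\Omega),\\
\io(q^0+f)=0,\qquad \phi^0\in H^1(\Omega),
\end{gathered}
\end{equation}
where $\phi^0$ solves the Neumann problem \eqref{eq2} with charge $q^0$.

\subsection{Entropy formulation}

We first describe the relations that hold at a fixed time. Let $\mathcal B$ be the set of all $\beta\in C^1([0,\infty)^N)$ such that $\beta(0)=0$ and both $\beta$ and $(1+|p|)\nabla\beta$ are bounded.

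\begin{definition}\label{def:state}
A \emph{state} is a family $(\rho_i,\theta,\phi,g_i)$ of functions on $\Omega$ with $\rho_i\ge0$, $\theta>0$, $\rho,P\in L^1(\Omega)$, $\tau,\phi\in H^1(\Omega)$ and $g_i\in L^2(\Omega)$, such that
\begin{equation}\label{wpois}
\io\nabla\phi\cdot\nabla v=\io(q+f)v\qquad\text{for all }v\in H^1(\Omega)\cap L^\infty(\Omega),
\end{equation}
and, for all $\beta\in\mathcal B$ and $\chi\in C^1_c(\R)$,
\begin{equation}\label{wflux}
\nabla\big(\beta(p)\chi(\tau)\big)=\beta(p)\chi'(\tau)\nabla\tau-\chi(\tau)\sum_i\partial_i\beta(p)\Big(\frac{j_i}{D_i}+z_i\rho_i\nabla\phi\Big)
\end{equation}
in the sense of distributions.
\end{definition}

Relation \eqref{wflux} is the flux law in renormalized form. Its right-hand side lies in $L^2(\Omega)$, so $\beta(p)\chi(\tau)$ may be used in \eqref{wpois}.

\begin{definition}\label{def:sol}
An \emph{entropy solution} is a family $(\rho_i,\theta,\phi,g_i)$ on $\Omega\times(0,\infty)$ which is a state for almost every $t$ and has the following properties.
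\begin{itemize}
\item[\rm(i)] For every $T>0$, with $\Omega_T=\Omega\times(0,T)$,
\begin{gather*}
\rho_i\log\rho_i,\ \ c_V(\theta+|\tau|),\ \ |\nabla\phi|^2\in L^\infty(0,T;L^1(\Omega)),\\
\tau\in L^2(0,T;H^1(\Omega)),\qquad g_i\in L^2(\Omega_T),\qquad p_is_i^4\in L^1(\Omega_T).
\end{gather*}
\item[\rm(ii)] For every $\psi\in C^1_c(\overline\Omega\times[0,\infty))$,
\begin{equation}\label{wmass}
\iI(\rho_i\psi_t+j_i\cdot\nabla\psi)+\io\rho_i^0\psi(\cdot,0)=0.
\end{equation}
\item[\rm(iii)] For every such $\psi$ with $\psi\ge0$ and $\psi_t\le0$,
\begin{equation}\label{went}
\iI(s\psi_t+F\cdot\nabla\psi+\cD\psi)+\io s^0\psi(\cdot,0)\le0.
\end{equation}
\item[\rm(iv)] $\cE(t)\le\cE^0$ for almost every $t>0$.
\end{itemize}
\end{definition}

\begin{remark}
By (i), $F\in L^1(\Omega_T)$. The restriction $\psi_t\le0$ means that the entropy inequality is local in space but is integrated from time zero, like Leray's energy inequality.

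No information is lost for a solution which is smooth and positive on $\overline\Omega\times[0,T]$ and takes the initial data. Indeed, call $-\mathcal L(\psi)$ the left-hand side of \eqref{went}, and let $\omega=(T-t)_+^2\exp(-\Lambda t)$. Then $\mathcal L(\omega\theta)=\int_0^T\omega\cE'\le0$ by (iv). For $\Lambda$ large, $\psi\in C^1$ and $\varepsilon$ small, both functions $\omega(\theta\pm\varepsilon\psi)$ are allowed in (iii). Hence $\mathcal L(\omega\psi)=0$, which gives \eqref{eq3} and $\partial_n\theta=0$.
\end{remark}

\subsection{Main theorems}

\begin{theorem}[Existence of entropy solutions]\label{th:ex}
Assume \eqref{coef}, \eqref{data} and either {\rm(A)} or {\rm(B)}. Then there is an entropy solution on $\Omega\times(0,\infty)$. For every $T>0$ it satisfies
\begin{equation}\label{extra}
P\in L^2(0,T;L^{3/2}(\Omega)),\qquad q\nabla\phi\in L^2(0,T;L^1(\Omega)).
\end{equation}
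In case {\rm(B)}, moreover, $\cE(t)=\cE^0$ for almost every $t$, $\sqrt\rho\,\nabla\phi\in L^2(\Omega_T)$, $p_i\in L^2(0,T;W^{1,1}(\Omega))$, and the flux law in \eqref{eq1} holds almost everywhere.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{th:ws}
Assume \eqref{coef}. Let $\bar\rho_i,\bar\theta,\bar\phi\in C^2(\overline\Omega\times[0,T])$ solve \eqref{eq1}--\eqref{eq3} and \eqref{bc}, with $\bar\rho_i,\bar\theta>0$ on $\overline\Omega\times[0,T]$. Then every entropy solution with the same initial data coincides with $(\bar\rho_i,\bar\theta,\bar\phi)$ almost everywhere in $\Omega_T$.
\end{theorem}

Conditions (A) and (B) are needed to bound the entropy flux at high temperatures. Existence for $c_0=0$ with unequal coefficients, and for a moving solvent, is not covered by our argument.

\section{A priori estimates}\label{sec:est}

\paragraph{Notation.} We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. In this section and the next, $C$ and the constants implied by $\lesssim$ may depend on the data and on $T$, but not on the time step.

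Fix $h\in(0,1/4]$. Suppose that $U^-=(\rho_1^-,\dots,\rho_N^-,e^-)$ is continuous and positive on $\overline\Omega$, with $\io(q^-+f)=0$, and let $\phi^-$ be its potential. Writing $\partial^hv=(v-v^-)/h$, we consider the implicit Euler step
\begin{equation}\label{scheme}
\begin{gathered}
\partial^h\rho_i+\dive j_i=0,\qquad j_i=-D_i(\nabla p_i+z_i\rho_i\nabla\phi),\qquad-\Delta\phi=q+f,\\
\partial^he+\dive\Big(\theta\sum_i(c_i+1)j_i-k\nabla\theta\Big)=\Xi-I\cdot\nabla\phi,\qquad
\Xi=\xi+\frac{|\nabla(\phi-\phi^-)|^2}{2h},
\end{gathered}
\end{equation}
with the conditions \eqref{bc}. The source $\xi$ keeps $\theta$ positive. The other part of $\Xi$ returns as heat the field energy lost by the discretization.

\begin{proposition}\label{prop:step}
Problem \eqref{scheme} has a weak solution with $p_i\in W^{1,4}(\Omega)$, $\theta,\phi\in W^{2,4}(\Omega)$ and $\xi\in L^4(\Omega)$, such that $\rho_i>0$ and $\theta\ge h$ on $\overline\Omega$, $\xi\ge0$, and $\xi=0$ where $\theta>2h$.
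\end{proposition}

The proof is given in Section~\ref{sec:approx}. We start the iteration from $U_h^0=S_hU^0$, where $S_h$ is the Neumann heat semigroup at time $h$. This function is continuous and positive, and it has the same integrals as $U^0$. Since $S_hq^0\to q^0$ in $H^1(\Omega)'$ and $s$ is concave,
\begin{equation}\label{init}
\cE_h^0\to\cE^0,\qquad s(U_h^0)\ge S_hs^0,\qquad S_hs^0\to s^0\ \text{ in }L^1(\Omega).
\end{equation}
We identify the discrete solution with the function of time which equals the $m$-th iterate on $((m-1)h,mh]$. It is a state at every time. The index $h$ is omitted in this section.

\subsection{Energy and entropy estimates}\label{sub:basic}

Let $\eta\in C^2((0,\infty)^{N+1})$ and $\psi\in W^{1,4}(\Omega)$. Testing \eqref{scheme} by $\psi\eta'(U)$ gives
\begin{align}\label{chain}
\io\psi\,\eta'(U)\cdot\partial^hU={}&\io\sum_i\nabla(\psi\,\partial_{\rho_i}\eta)\cdot j_i+\io\psi\,\partial_e\eta\,(\Xi-I\cdot\nabla\phi)\nonumber\\
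&+\io\theta\nabla(\psi\,\partial_e\eta)\cdot\Big(\sum_i(c_i+1)j_i-k\nabla\tau\Big).
\end{align}
For $\eta=s$, by \eqref{grads}, this becomes
\begin{equation}\label{dent}
\io\psi\,\partial^hs=\io F\cdot\nabla\psi+\io\psi\Big(\cD+\frac\Xi\theta+\Upsilon\Big),\qquad\Upsilon:=\partial^hs-s'(U)\cdot\partial^hU\ge0.
\end{equation}
Next, $h\io I\cdot\nabla\phi=\io(q-q^-)\phi=\io\nabla\phi\cdot\nabla(\phi-\phi^-)$. Integrating the equation for $e$ therefore yields $\partial^h\cE=\io\xi$. Since $\xi\le2h\,\xi/\theta\le\Xi/(2\theta)$, we obtain
\begin{equation}\label{free}
\partial^h\Big(\cE-\io s\Big)+\io\Big(\cD+\frac{\Xi}{2\theta}+\Upsilon\Big)\le0 .
\end{equation}
Now $e-s=c_V(\theta-\tau)+\sum_i\rho_i\log\rho_i$ and $3(\theta-\tau)\ge\theta+|\tau|$. Summing in time and using \eqref{init}, we find
\begin{gather}
\sup_t\io\Big(c_V(\theta+|\tau|)+\sum_i\rho_i|\log\rho_i|+|\nabla\phi|^2\Big)+\iI\Big(\cD+\frac\Xi\theta+\Upsilon\Big)\le C,\label{E1}\\
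0\le\cE(t)-\cE_h^0\le Ch.\label{E2}
\end{gather}

The mass $\io\rho$ is a positive constant. By \eqref{E1}, there is a fixed $M$ such that half of it lies in $\{\rho\le M\}$. The mean $\langle v\rangle$ of a function $v$ thus satisfies $\frac12|\langle v\rangle|\io\rho\le\io\rho|v|+M\|v-\langle v\rangle\|_1$. Poincar\'e's inequality gives
\begin{equation}\label{poinc}
\|v\|_r\lesssim\|\nabla v\|_r+\io\rho|v|,\qquad r=1,2,
\end{equation}
and in particular
\begin{equation}\label{E3}
\|\tau\|_{L^2(0,T;H^1(\Omega))}\le C.
\end{equation}

\subsection{Key estimates}

\paragraph{The electric force and the pressure.} The next lemma holds for every state, and we will use it again in Section~\ref{sec:ws}.

\begin{lemma}\label{lem:key}
There is a constant $C$, depending only on $\Omega$, $z_i$, $D_i$ and $f$, such that for every state and every $K>0$
\begin{equation}\label{key}
\int_{\{P>2K\}}|q||\nabla\phi|+\|(P-2K)_+\|_{3/2}\le C\int_{\{P>K\}}\Big(P+\sqrt P+\big(\sqrt P+|\nabla\phi|\big)|g|\Big).
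\end{equation}
\end{lemma}

\begin{proof}
We test the Poisson equation by a truncation of $\theta q/\sqrt P$. Fix a nondecreasing $\zeta\in C^1([0,\infty))$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\delta>0$ put
\[
w(P)=\frac{\zeta(P/K)}{\sqrt P+\delta P},\qquad\beta(p)=w(P)\sum_iz_ip_i .
\]
Then $\beta\in\mathcal B$, and $\beta$ vanishes for $P\le K$. Uniformly in $\delta$ and $K$ we have $|\beta|\le C\sqrt P$ and $\sqrt P\,|\nabla\beta|\le C$. Moreover,
\[
Pw'\ge-w\,\frac{\frac12\sqrt P+\delta P}{\sqrt P+\delta P},\qquad\Big(\sum_iz_ip_i\Big)^2\le P\sum_iz_i^2p_i .
\]
It follows that
\[
\sum_iz_ip_i\partial_i\beta=w\sum_iz_i^2p_i+w'\Big(\sum_iz_ip_i\Big)^2\ge\frac{\zeta(P/K)\sqrt P}{2(\sqrt P+\delta P)^2}\sum_iz_i^2p_i .
\]
Let $\chi_L=\chi(\tau/L)$, where $\chi\in C_c^1(\R)$, $0\le\chi\le1$ and $\chi(0)=1$. Taking $v=\beta(p)\chi_L$ in \eqref{wpois} and using \eqref{wflux}, we get
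\begin{align*}
&\io\chi_L\Big(w\,\theta q^2+\frac{|\nabla\phi|^2}{\theta}\sum_iz_ip_i\partial_i\beta\Big)\\
&\qquad=-\io\chi_L\Big(f\beta+\sum_i\frac{\partial_i\beta}{D_i}\,j_i\cdot\nabla\phi\Big)+\frac1L\io\beta\,\chi'(\tau/L)\nabla\tau\cdot\nabla\phi .
\end{align*}
The last term tends to zero as $L\to\infty$, because $\beta$ is bounded. Letting $L\to\infty$ and then $\delta\to0$, Fatou's lemma gives
\[
\int_{\{P>2K\}}\Big(\frac{\theta q^2}{\sqrt P}+\frac{\sqrt P\,|\nabla\phi|^2}{\theta}\Big)\le C\int_{\{P>K\}}\big(\sqrt P+|g||\nabla\phi|\big).
\]
The integrand on the left is at least $2|q||\nabla\phi|$. This bounds the first term in \eqref{key}.

Now let $b\in C^1([0,\infty))$ vanish on $[0,2K]$, with $0\le b'\le1$ and $b'$ compactly supported. By \eqref{wflux},
\[
\|b(P)\chi_L\|_{W^{1,1}(\Omega)}\le C\int_{\{P>2K\}}\big(P+|q||\nabla\phi|+\sqrt P\,|g|\big)+\frac CL\|b\|_\infty\|\nabla\tau\|_1 .
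\]
We use the embedding $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$, let $L\to\infty$, and finally let $b$ increase to $(\cdot-2K)_+$.
\end{proof}

By \eqref{E1}, the right-hand side of \eqref{key} is at most $C(1+\|g\|_2)$. Letting $K\to0$, we deduce
\begin{equation}\label{E4}
\|q\nabla\phi\|_{L^2(0,T;L^1(\Omega))}+\|P\|_{L^2(0,T;L^{3/2}(\Omega))}\le C.
\end{equation}

\paragraph{A second entropy.} We turn to high temperatures.

\begin{lemma}\label{lem:H}
In both cases {\rm(A)} and {\rm(B)}, $\theta^{1/4}$ is bounded in $L^1(\Omega_T)$. In case {\rm(B)}, moreover,
\begin{equation}\label{E5}
\iT\rho|\nabla\phi|^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
In case (A) the claim follows from \eqref{E1}. Assume (B). Then $I=-D(\nabla(\theta q)+\sum_iz_i^2\rho_i\nabla\phi)$, so that
\[
\frac12\partial^h\|\nabla\phi\|_2^2\le\io I\cdot\nabla\phi=-D\io\theta q(q+f)-D\io\sum_iz_i^2\rho_i|\nabla\phi|^2 .
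\]
Since $\theta q(q+f)\ge-CP$, this proves \eqref{E5}.

Recall that $e=cP$, and define
\[
a=\frac1{c+1},\qquad X=\frac{DP}{2ka},\qquad H=\sqrt{\rho P}\,(1+X)^{-a/2}.
\]
As $0<a<1$, the function $P(1+X)^{-a}$ is concave in $P$. Thus $H$ is the geometric mean of two nonnegative concave functions of $U$, and it is concave. Set
\[
v=\frac1{1+X},\quad\sigma=aXv,\quad\gamma=\frac{1-\sigma}2=\frac{a(c+v)}2,\quad b=\gamma+v,\quad W=\frac H\rho=\sqrt\theta\,v^{a/2}.
\]
Then $\partial_\rho H=W/2$, $\partial_PH=\gamma W/\theta$ and $P\,d\sigma/dP=\sigma v$. With $y=\nabla\log P$ we have $2\nabla\log W=\nabla\tau-\sigma y$, and therefore
\[
\nabla\partial_\rho H=\frac W4(\nabla\tau-\sigma y),\qquad\theta\nabla\partial_PH=-\frac W2(\gamma\nabla\tau+\sigma by).
\]
Let $j=\sum_ij_i$. We take $\eta=H$ and $\psi=1$ in \eqref{chain}. By concavity and $\Xi\ge0$,
\begin{equation}\label{Hineq}
\partial^h\io H\ge\io\frac{W}{2c}\,\mathcal A(y)-\io\frac{\gamma W}{c\,\theta}\,I\cdot\nabla\phi,
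\end{equation}
where
\[
\mathcal A(y)=\frac c2(\nabla\tau-\sigma y)\cdot j+(\gamma\nabla\tau+\sigma by)\cdot\big(k\nabla\tau-(c+1)j\big).
\]
Put $y_0=y+q\nabla\phi/P$, so that $j=-DPy_0=-2kaXy_0$. Using $(2\gamma-ca)X=\sigma$, we compute
\[
\frac1k\mathcal A(y_0)=X\sigma(ca+2b)|y_0|^2+\sigma(1+b)\,y_0\cdot\nabla\tau+\gamma|\nabla\tau|^2\ge\Big(\gamma-\frac{av(1+b)^2}{8b}\Big)|\nabla\tau|^2 .
\]
Since $v\le b\le3/2$, we have $(1+b)^2\le4b+1$. The last bracket is thus at least $\gamma-av/2-a/8$, and
\[
\mathcal A(y_0)\ge\frac{ka}2\Big(c-\frac14\Big)|\nabla\tau|^2 .
\]
For the remaining terms we use $|y-y_0|\lesssim|\nabla\phi|/\theta$, $\sigma\lesssim\min\{1,\sqrt P\}$, $W\le\sqrt\theta$ and $|j|+|I|\lesssim\sqrt P|g|$. These give
\[
W|\mathcal A(y)-\mathcal A(y_0)|+\frac W\theta|I\cdot\nabla\phi|\lesssim\big(|g|+|\nabla\tau|\big)\sqrt\rho\,|\nabla\phi|,
\]
which is bounded in $L^1(\Omega_T)$ by \eqref{E1} and \eqref{E5}. Since $0\le H\le\rho+P$, summing \eqref{Hineq} in time shows that $\sqrt W\nabla\tau$ is bounded in $L^2(\Omega_T)$. Hence
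\[
4\nabla\theta^{1/4}=(1+X)^{a/4}\sqrt W\,\nabla\tau
\]
is bounded in $L^1(\Omega_T)$. We conclude by \eqref{poinc}, because $\rho\theta^{1/4}\le\rho+P$.
\end{proof}

\subsection{Consequences}

\paragraph{Integrability of the entropy flux.} We have
\[
p_i|\log p_i|^4\lesssim1+P^{3/2},\qquad p_i\tau_-^4\lesssim\rho_i,\qquad p_i\tau_+^4\lesssim P^{3/2}+\theta^{1/4}.
\]
By \eqref{E4} and Lemma~\ref{lem:H},
\begin{equation}\label{E6}
\iT p_is_i^4\le C .
\end{equation}
Writing $p_is_i^2=(p_is_i^4)^{1/2}p_i^{1/2}$, we see that $p_is_i^2$ is bounded in $L^{6/5}(\Omega_T)$.

\paragraph{No concentration of the field energy.} We claim that
\begin{equation}\label{E7}
(q+f)\phi\quad\text{is uniformly integrable on }\Omega_T .
\end{equation}
Set $A(t)=1+\|\nabla\phi\|_2^2+\io|\Delta\phi||\nabla\phi|$. This is bounded in $L^2(0,T)$ by \eqref{E4}. Since $\partial_n\phi=0$, for every bounded vector field $V\in H^1(\Omega)$ we have Rellich's identity
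\[
\io\Big(\frac12|\nabla\phi|^2\dive V-\nabla V:\nabla\phi\otimes\nabla\phi\Big)=\io\Delta\phi\,V\cdot\nabla\phi+\frac12\int_{\partial\Omega}|\nabla\phi|^2\,V\cdot n .
\]
Choosing first a smooth extension of $n$, we get $\int_{\partial\Omega}|\nabla\phi|^2\lesssim A$. Choosing then $V=(x-x_0)/|x-x_0|$, we obtain
\begin{equation}\label{mor}
\io\frac{|V\cdot\nabla\phi|^2}{|x-x_0|}\,dx\lesssim A\qquad\text{for all }x_0\in\Omega .
\end{equation}
Every $x_0$ is the vertex of a cone of fixed size contained in $\Omega$. Integrating along its rays and averaging gives
\[
|\phi(x_0)|\lesssim\|\phi\|_1+\io\frac{|V\cdot\nabla\phi|}{|x-x_0|^2}\,dx .
\]
We split the integral at $|x-x_0|=\varepsilon\le1/2$. The inner part is at most $C\varepsilon\mathcal M(x_0)$, where $\mathcal M$ is the Hardy-Littlewood maximal function of $|\nabla\phi|1_\Omega$. By \eqref{mor} and the Cauchy-Schwarz inequality, the outer part is at most $C\sqrt{A\log(1/\varepsilon)}$. The choice $\varepsilon=1/(2+\rho(x_0))$ yields
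\[
|(q+f)\phi|\lesssim\sqrt A\,(2+\rho)\sqrt{\log(2+\rho)}+\mathcal M .
\]
The function $\mathcal M$ is bounded in $L^2(\Omega_T)$. For fixed $M>1$, the first term is bounded in $L^4$ on $\{\rho\le M\}$. By \eqref{E1}, its integral over $\{\rho>M\}$ is at most $C/\sqrt{\log M}$. This proves \eqref{E7}.

\section{Weak sequential stability}\label{sec:wss}

We now prove Theorem~\ref{th:ex}. We restore the index $h$ and let $h\to0$ through reciprocals of integers. Subsequences are chosen diagonally for $T=1,2,\dots$ and are not relabelled. By \eqref{E1} and \eqref{E3},
\begin{equation}\label{weakc}
\tau_h\rightharpoonup\tau,\quad\phi_h\rightharpoonup\phi\quad\text{in }L^2(0,T;H^1(\Omega)),\qquad g_{i,h}\rightharpoonup g_i\quad\text{in }L^2(\Omega_T).
\end{equation}
We define $\theta=\exp\tau$, which is positive and finite almost everywhere.

\subsection{Strong convergence of densities and pressures}

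Let $\mathcal O=\{U\in[0,\infty)^N\times(0,\infty):c_V>0\}$, and let $\eta$ be smooth with compact support in $\mathcal O$. Where $U_h\in\operatorname{supp}\eta$, the quantities $\rho_h$, $\theta_h$ and $1/\theta_h$ are bounded. There the flux law gives
\[
|\nabla U_h|+\sum_i|j_{i,h}|\lesssim|g_h|+|\nabla\tau_h|+|\nabla\phi_h|,\qquad\Xi_h\lesssim\Xi_h/\theta_h .
\]
Thus $\eta(U_h)$ is bounded in $L^2(0,T;H^1(\Omega))$. By \eqref{chain} and \eqref{E1}, $\eta'(U_h)\cdot\partial^hU_h$ is bounded in $L^1(0,T;W^{1,4}(\Omega)')$.

By \eqref{hess}, $-s''$ is uniformly positive definite on $\operatorname{supp}\eta\cap(0,\infty)^{N+1}$. Hence both functions $s\pm\delta\eta$ are concave on $(0,\infty)^{N+1}$ for some $\delta>0$. This means that
\[
|\partial^h\eta(U_h)-\eta'(U_h)\cdot\partial^hU_h|\le\Upsilon_h/\delta .
\]
So $\partial^h\eta(U_h)$ is bounded in $L^1(0,T;W^{1,4}(\Omega)')$ as well. By the discrete Aubin-Lions lemma \cite[Thm.~1]{DJ}, piecewise constant functions on uniform grids which obey this bound and are bounded in $L^2(0,T;H^1(\Omega))$ form a relatively compact set in $L^2(\Omega_T)$.

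We apply this to a countable family of functions $\eta$ which is dense in $C_0(\mathcal O)$. Along a subsequence, at almost every point, $U_h$ either converges to some $U\in\mathcal O$ or eventually leaves every compact subset of $\mathcal O$. Call $E$ the set where the second alternative holds. Outside $E$ the pointwise limit of $\tau_h$ equals $\tau$, by \eqref{weakc}.

The sets $\{\rho\le M,\ |\tau|\le M,\ c_V\ge1/M\}$ are compact in $\mathcal O$, and $\rho_h,\tau_h$ are bounded in $L^1(\Omega_T)$. Hence $c_{V,h}\to0$ in measure on $E\cap\Omega_T$. In case (A) this forces $|E|=0$. In case (B) it says that $\rho_h\to0$ in measure there, and we set $\rho_i=0$ on $E$. Since $\tau_h$ is bounded in measure, we conclude in both cases that
\begin{equation}\label{meas}
\Phi(\rho_{1,h},\dots,\rho_{N,h},\tau_h)\to\Phi(\rho_1,\dots,\rho_N,\tau)\quad\text{in measure on }\Omega_T
\end{equation}
for every continuous $\Phi$ on $[0,\infty)^N\times\R$ with $\Phi(0,\cdot)=0$. Vitali's theorem, together with \eqref{E1}, \eqref{E4} and the bound following \eqref{E6}, gives
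\begin{equation}\label{strong}
\rho_{i,h}\to\rho_i,\quad p_{i,h}\to p_i\quad\text{in }L^1(\Omega_T),\qquad s_{i,h}\sqrt{p_{i,h}}\to s_i\sqrt{p_i}\quad\text{in }L^2(\Omega_T).
\end{equation}
Consequently $j_{i,h}\rightharpoonup j_i=\sqrt{p_i}\,g_i$ and $F_h\rightharpoonup F$ in $L^1(\Omega_T)$.

\subsection{Limit of the Poisson equation and of the flux law}

Relation \eqref{wpois} passes to the limit for smooth $v$, and it extends to $H^1(\Omega)\cap L^\infty(\Omega)$ by approximation. Duality and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$ give $\|\phi_h-\phi\|_2\lesssim\|q_h-q\|_1$. Thus $\phi_h\to\phi$ in measure. By \eqref{E7}, $(q+f)\phi\in L^1(\Omega_T)$ and
\[
\iT|\nabla\phi_h|^2=\iT(q_h+f)\phi_h\ \longrightarrow\ \iT(q+f)\phi=\iT|\nabla\phi|^2 .
\]
The last equality follows by testing \eqref{wpois} with truncations of $\phi$. Therefore
\begin{equation}\label{field}
\nabla\phi_h\to\nabla\phi\quad\text{in }L^2(\Omega_T).
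\end{equation}

In \eqref{wflux}, the function $\beta\chi$ and the coefficients $\beta\chi'$, $\chi\sqrt{p_i}\,\partial_i\beta$, $\chi\rho_i\partial_i\beta$ are bounded, and \eqref{meas} applies to each of them. So \eqref{wflux} passes to the limit by \eqref{weakc}. The exceptional set of times can be chosen independent of $\beta$ and $\chi$: one uses a countable family and dominated convergence. Hence the limit is a state for almost every $t$. Property (i) of Definition~\ref{def:sol} and \eqref{extra} follow from the estimates and Fatou's lemma.

In case (B), \eqref{E5} gives $\sqrt{\rho_{i,h}}\nabla\phi_h\rightharpoonup\sqrt{\rho_i}\nabla\phi$ in $L^2(\Omega_T)$. Multiplying by $\sqrt{\rho_{i,h}}$, we get $\rho_{i,h}\nabla\phi_h\rightharpoonup\rho_i\nabla\phi$ in $L^1(\Omega_T)$. Thus $\nabla p_i=-j_i/D-z_i\rho_i\nabla\phi\in L^2(0,T;L^1(\Omega))$.

\subsection{Limit of the balance laws}

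Given $\psi\in C^1_c(\overline\Omega\times[0,\infty))$, let $\psi_h=\psi(\cdot,(m-1)h)$ on $((m-1)h,mh]$. Testing the first equation of \eqref{scheme} by $\psi_h$, summing by parts and letting $h\to0$, we obtain \eqref{wmass}.

If $\psi\ge0$ and $\psi_t\le0$, then $\psi_h\ge\psi$. From \eqref{dent} and \eqref{init} we get
\[
\iI\big(s_h\psi_t+F_h\cdot\nabla\psi_h+\cD_h\psi\big)+\io S_hs^0\,\psi(\cdot,0)\le0 .
\]
The flux term and the initial term converge, and the term with $\cD_h$ is weakly lower semicontinuous. In $s_h$, the part $c_0\tau_h$ converges weakly. The part $\sum_i\rho_{i,h}s_{i,h}$ converges in measure and is bounded above by $C(1+P_h)$, which converges in $L^1(\Omega_T)$. Since $\psi_t\le0$, Fatou's lemma applies and yields \eqref{went}.

Finally, $\cE_h(t)\to\cE^0$ uniformly, by \eqref{init} and \eqref{E2}. Property (iv) follows from \eqref{strong}, \eqref{field} and, in case (A), Fatou's lemma for $c_0\theta_h$. In case (B) all terms of the energy converge in $L^1(\Omega_T)$, so $\cE(t)=\cE^0$ almost everywhere. This proves Theorem~\ref{th:ex}.

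\section{Weak-strong uniqueness}\label{sec:ws}

We use the relative energy method in the form of \cite{FN2}. A bar marks quantities computed from the classical solution, and a tilde marks differences, as in $\tilde\tau=\tau-\bar\tau$. Constants may depend on the classical solution.

\subsection{The relative energy inequality}

Set $m_i=\bar\theta(\bar s_i-c_i-1)-z_i\bar\phi$ and
\begin{align*}
R(t)&=\tilde\cE-\io\bar\theta\tilde s+\io\sum_im_i\tilde\rho_i\\
&=\io\Big(c_V(\tilde\theta-\bar\theta\tilde\tau)+\bar\theta\sum_i\Big(\rho_i\log\frac{\rho_i}{\bar\rho_i}-\tilde\rho_i\Big)+\frac12|\nabla\tilde\phi|^2\Big).
\end{align*}
The second equality uses \eqref{wpois} with $v=\bar\phi$. We have $0\le R\in L^\infty(0,T)$, and $R$ vanishes only if the two solutions agree.

Let $\omega\in C^1([0,\infty))$ be nonnegative, zero for $t\ge T$, and such that $-\omega'\ge\|\bar\tau_t\|_{L^\infty(\Omega_T)}\,\omega$. We take $\psi=\omega\bar\theta$ in \eqref{went} and $\psi=\omega m_i$ in \eqref{wmass}, and subtract the corresponding identities for the classical solution. Since $\tilde\cE\le0$, we find
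\begin{equation}\label{rel}
-\int_0^T\omega'R\le\int_0^T\omega\io\cG,
\end{equation}
where
\[
\cG=-\bar\theta\tilde\cD-\nabla\bar\theta\cdot\tilde F-\bar\theta_t\tilde s+\sum_i\big(\nabla m_i\cdot\tilde j_i+\tilde\rho_i\,\partial_tm_i\big).
\]
Direct differentiation gives
\[
\nabla m_i=\bar s_i\nabla\bar\theta+\frac{\bar u_i}{D_i},\qquad\partial_tm_i=\bar\theta_t(\bar s_i-1)-\bar\theta\,\partial_t\log\bar\rho_i-z_i\bar\phi_t .
\]
Let $d_i=g_i-\sqrt{p_i}\,\bar u_i/\bar\theta$. Completing squares, we obtain
\begin{equation}\label{split}
\cG=-\bar\theta\Big(k|\nabla\tilde\tau|^2+\sum_i\frac{|d_i|^2}{D_i}\Big)+\cG_1,
\end{equation}
with
\[
\cG_1=-k\nabla\bar\theta\cdot\nabla\tilde\tau-\bar\theta_t\tilde s+\sum_i\Big(-\frac{\tilde j_i\cdot\bar u_i}{D_i}+\frac{\tilde p_i|\bar u_i|^2}{D_i\bar\theta}-\tilde s_i\,j_i\cdot\nabla\bar\theta+\tilde\rho_i\,\partial_tm_i\Big).
\]

\subsection{Cancellation of the linear terms}

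Fix a time at which the entropy solution is a state. Let $\Omega_\ess$ be the set where $|\tilde\tau|\le1$ and $\frac12\le\rho_i/\bar\rho_i\le2$ for all $i$, and let $\Omega_\res$ be its complement. Put
\[
\Gamma=\io\Big(|\nabla\tilde\tau|^2+\sum_i|d_i|^2\Big),\qquad Z=\int_{\Omega_\res}\sum_ip_is_i^2 .
\]
On $\Omega_\res$, either some $\rho_i$ is far from $\bar\rho_i$, or $c_V$ is bounded below and $|\tilde\tau|>1$. So the integrand of $R$ is bounded away from zero there, and
\begin{equation}\label{coer}
\int_{\Omega_\ess}\Big(\tilde\tau^2+\sum_i\tilde\rho_i^2\Big)+\|\nabla\tilde\phi\|_2^2+\int_{\Omega_\res}\big(1+\rho+P+|s|+|\nabla\phi|^2\big)\lesssim R .
\end{equation}

We write $J\simeq J'$ if $|J-J'|\le\varepsilon\Gamma+C_\varepsilon(R+Z)$ for every $\varepsilon>0$, with $C_\varepsilon$ independent of time. Since $j_i=\sqrt{p_i}\,d_i+p_i\bar u_i/\bar\theta$, Young's inequality and \eqref{coer} give
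\begin{gather*}
\int_{\Omega_\res}\Big(|\nabla\tau|+|\nabla\phi|+\sum_i(1+|s_i|)|j_i|\Big)\simeq0,\\
\int_{\Omega_\ess}\Big(|\tilde\tau|+\sum_i|\tilde\rho_i|\Big)\Big(|\nabla\tilde\phi|+\sum_i|\tilde j_i|\Big)\simeq0 .
\end{gather*}

Choose $\chi\in C_c^1(\R)$ and $\beta_i\in\mathcal B$ such that $\chi=1$ and $\beta_i(p)=p_i$ near the bounded set of values that $(p,\tau)$ can take on $\Omega_\ess$. The functions $\tau\chi(\tau)$ and $\beta_i(p)\chi(\tau)$ are bounded and belong to $H^1(\Omega)$. On $\Omega_\ess$ they equal $\tau$ and $p_i$, and their gradients equal $\nabla\tau$ and $-j_i/D_i-z_i\rho_i\nabla\phi$. On $\Omega_\res$ their gradients are bounded by $C(|\nabla\tau|+|\nabla\phi|+\sum_l|j_l|)$, by \eqref{wflux}. Integrating these functions by parts and using $\partial_n\bar\theta=\bar u_i\cdot n=0$, we obtain
\begin{align*}
-\io\nabla\bar\theta\cdot\nabla\tilde\tau&\simeq\int_{\Omega_\ess}\tilde\tau\,\Delta\bar\theta,\\
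-\io\frac{\tilde j_i\cdot\bar u_i}{D_i}&\simeq\int_{\Omega_\ess}\big(z_i\tilde\rho_i\,\bar u_i\cdot\nabla\bar\phi-\tilde p_i\dive\bar u_i\big)+\io z_i\bar j_i\cdot\nabla\tilde\phi .
\end{align*}
The last integrals add up to $\io\bar q_t\tilde\phi=\io\nabla\bar\phi_t\cdot\nabla\tilde\phi=\io\bar\phi_t\tilde q$. This cancels the contribution of the terms $-z_i\bar\phi_t$ in $\partial_tm_i$.

On $\Omega_\ess$, up to errors which are quadratic in $(\tilde\rho_i,\tilde\tau)$,
\[
\tilde p_i\approx\bar\theta\tilde\rho_i+\bar p_i\tilde\tau,\qquad\tilde s_i\approx c_i\tilde\tau-\frac{\tilde\rho_i}{\bar\rho_i},\qquad\tilde s\approx\bar c_V\tilde\tau+\sum_i(\bar s_i-1)\tilde\rho_i .
\]
Hence $\io\cG_1\simeq\int_{\Omega_\ess}(a_0\tilde\tau+\sum_ia_i\tilde\rho_i)$, where
\begin{align*}
a_0&=k\Delta\bar\theta-\bar c_V\bar\theta_t+\sum_i\Big(\frac{\bar\rho_i|\bar u_i|^2}{D_i}-\bar p_i\dive\bar u_i-c_i\bar j_i\cdot\nabla\bar\theta\Big),\\
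a_i&=\bar u_i\cdot\Big(\frac{\bar u_i}{D_i}+z_i\nabla\bar\phi+\nabla\bar\theta\Big)-\bar\theta\dive\bar u_i-\bar\theta\,\partial_t\log\bar\rho_i=-\frac{\bar\theta}{\bar\rho_i}\big(\partial_t\bar\rho_i+\dive\bar j_i\big).
\end{align*}
These coefficients vanish by \eqref{temp} and \eqref{eq1}. In view of \eqref{split}, there is $\kappa>0$ such that
\begin{equation}\label{Gest}
\io\cG\le-\kappa\Gamma+C(R+Z).
\end{equation}

\subsection{The residual entropy flux}

The quantity $Z$ is not controlled by $R$ alone. Let $G(t)=\io\sum_ip_is_i^4$, which belongs to $L^1(0,T)$. We claim that for every $\varepsilon>0$
\begin{equation}\label{Zest}
Z\le\varepsilon\Gamma+C_\varepsilon(1+G)R .
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{coer}, $Z\le C\sqrt{RG}\le C_1(RG+1)$. This proves \eqref{Zest} when $\Gamma\ge C_1/\varepsilon$, and also when $R$ exceeds any fixed positive number. It remains to treat the times at which $\Gamma\le C_1/\varepsilon$ and $R$ is as small as we wish.

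Fix $K\ge1$, independent of time, such that $P\le K$ and $\tau\le K$ on $\Omega_\ess$. We have $\int_{\Omega_\res}|g|^2\lesssim\Gamma+R$. Lemma~\ref{lem:key} and \eqref{coer} then give
\[
Y:=\|(P-2K)_+\|_{3/2}\lesssim R+\sqrt{R\Gamma}.
\]
The function $(\tau-K)_+$ vanishes on $\Omega_\ess$, which fills at least half of $\Omega$ for small $R$. By the Sobolev-Poincar\'e inequality,
\[
\|(\tau-K)_+\|_6^2\lesssim\int_{\Omega_\res}|\nabla\tau|^2\lesssim\Gamma+R .
\]
Since $p_is_i^2\lesssim1+\rho+(P-2K)_+^{3/2}+P(\tau-K)_+^2$, H\"older's inequality yields
\[
Z\lesssim R+Y^{3/2}+(R^{2/3}+Y)(\Gamma+R)\lesssim R+\big(R^{2/3}+Y+\sqrt Y\big)(\Gamma+R).
\]
For $\Gamma\le C_1/\varepsilon$, the first bracket on the right tends to zero uniformly as $R\to0$. This proves \eqref{Zest}.

By \eqref{Gest} and \eqref{Zest}, $\io\cG\le\alpha(t)R$ for some $\alpha\in L^1(0,T)$, and we may assume $\alpha\ge\|\bar\tau_t\|_{L^\infty(\Omega_T)}$. In \eqref{rel} we take
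\[
\omega(t)=(T-t)_+^2\exp\Big(-\int_0^t\alpha\Big).
\]
This is justified by approximating $\alpha$ in $L^1$ with continuous functions having the same lower bound. We obtain $\int_0^T(T-t)\exp(-\int_0^t\alpha)\,R\,dt\le0$. Thus $R=0$ almost everywhere, and Theorem~\ref{th:ws} follows.

\section{Solvability of the approximation scheme}\label{sec:approx}

It remains to prove Proposition~\ref{prop:step}. Constants may now depend on $h$ and $U^-$. We use the Leray-Schauder theorem \cite[Thm.~11.3]{GT}: a continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $x=\lambda\mathcal Tx$, $0<\lambda\le1$, form a bounded set.

\paragraph{The linear problem for the pressures.} Given $\vartheta,\phi\in C^1(\overline\Omega)$, let $\theta=\max\{\vartheta,h\}$ and consider
\begin{equation}\label{lin}
\frac{p_i}\theta-hD_i\dive\Big(\nabla p_i+z_i\frac{p_i}\theta\nabla\phi\Big)=\rho_i^-
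\end{equation}
in $H^1(\Omega)$, with the no-flux condition. Testing by $\min\{(p_i)_-/\delta,1\}$ and letting $\delta\to0$ shows that $p_i\ge0$ for any nonnegative right-hand side. This gives uniqueness, and existence follows from Fredholm's alternative.

Set $\rho_i=p_i/\theta$ and define $j_i$ as in \eqref{scheme}. Then $\io\rho_i=\io\rho_i^-$. The $L^r$ theory of the Neumann Laplacian gives
\begin{equation}\label{CZ}
\|p_i\|_{W^{1,r}(\Omega)}\le C\big(1+\|p_i\|_1+\|\rho_i\|_r+\|\rho_i\nabla\phi\|_r\big),\qquad2\le r\le6 .
\end{equation}
By interpolation, $p_i$ is bounded in $W^{1,4}(\Omega)$ when $(\vartheta,\phi)$ is bounded in $C^1$. By compactness, uniqueness and the same theory, it depends continuously on $(\vartheta,\phi)$ in that norm.

Testing \eqref{lin} by $(p_i+\delta)^{-l}$ gives $\io\rho_i^-(p_i+\delta)^{-l}\le C_l\io(p_i+\delta)^{1-l}$. Since $\min\rho_i^->0$, it follows that $1/p_i\in L^l(\Omega)$ for all $l<\infty$. As $p_i$ is H\"older continuous, it is positive on $\overline\Omega$.

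\paragraph{The fixed point map.} Define
\begin{align*}
\cN={}&\frac1h\Big(e^-+P-c_0\theta-\sum_i(c_i+1)\rho_i^-\theta+\frac12|\nabla(\phi-\phi^-)|^2\Big)\\
&-\sum_i(c_i+1)j_i\cdot\nabla\vartheta-I\cdot\nabla\phi,\\
\xi={}&(\cN_-+1)\min\{1,(2-\vartheta/h)_+\}.
\end{align*}
Both functions belong to $L^4(\Omega)$. If $\vartheta=\theta$, then $\dive j_i=-\partial^h\rho_i$ shows that the equation for $e$ in \eqref{scheme} is exactly $-k\Delta\theta=\cN+\xi$.

Let $\mathcal T(\vartheta-1,\phi)=(v,\varphi)$, where $v$ and $\varphi$ solve the Neumann problems
\[
-k\Delta v+v=\cN+\xi+\vartheta-1,\qquad-\Delta\varphi=q+f .
\]
Since $W^{2,4}(\Omega)$ is compactly embedded in $C^1(\overline\Omega)$, the map $\mathcal T$ is continuous and compact on $C^1(\overline\Omega)^2$. A fixed point of $\lambda\mathcal T$ satisfies
\begin{equation}\label{hom}
-k\Delta\vartheta+(1-\lambda)(\vartheta-1)=\lambda(\cN+\xi),\qquad-\Delta\phi=\lambda(q+f).
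\end{equation}
On $\{\vartheta<h\}$ we have $\cN+\xi\ge1$. Testing by $(h-\vartheta)_+$ therefore gives $\vartheta=\theta\ge h$. In particular, a fixed point of $\mathcal T$ has all the required properties.

\paragraph{Bounds independent of $\lambda$.} The first equation in \eqref{hom} is the equation for $e$ with conductivity $k/\lambda$ and with the additional source $-\frac{1-\lambda}\lambda(\theta-1)$. This source adds the nonnegative term $\frac{1-\lambda}{\lambda}\io(\theta-1)^2/\theta$ to the left-hand side of \eqref{free}. Moreover,
\[
h\io I\cdot\nabla\phi=\frac1\lambda\|\nabla\phi\|_2^2-\io\nabla\phi^-\cdot\nabla\phi\ge\io\nabla\phi\cdot\nabla(\phi-\phi^-).
\]
So \eqref{free} still holds. As in Subsection~\ref{sub:basic}, we get
\begin{equation}\label{hombd}
\|P\|_1+\|\nabla\phi\|_2+\|g\|_2+\|\tau\|_{H^1(\Omega)}\le C .
\end{equation}

Let $Y^2=\io(\lambda\theta q^2+\rho|\nabla\phi|^2)$. We test the second equation in \eqref{hom} by $\theta q=\sum_iz_ip_i$ and use the flux law. By \eqref{hombd},
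\[
Y^2\lesssim1+\|\sqrt P\,\nabla\phi\|_2\le1+\|\sqrt P\|_6\|\nabla\phi\|_3 .
\]
Since $\theta\ge h$, we have $|\nabla\sqrt P|\lesssim|g|+\sqrt\rho\,|\nabla\phi|$, and hence $\|\sqrt P\|_6\lesssim1+Y$. Elliptic regularity and interpolation give
\[
\|\nabla\phi\|_3\lesssim1+\lambda\|q\|_{3/2}\lesssim1+\lambda\|q\|_2^{2/3}\lesssim1+Y^{2/3}.
\]
Thus $Y^2\lesssim(1+Y)^{5/3}$, so $Y\le C$. It follows that $\nabla\phi$ is bounded in $L^6(\Omega)$ and $\rho\le P/h$ is bounded in $L^3(\Omega)$. By \eqref{CZ} with $r=2$, the pressures and densities are bounded in $L^6(\Omega)$, so $\phi$ is bounded in $W^{2,6}(\Omega)\subset C^1(\overline\Omega)$. Then \eqref{CZ} with $r=6$ bounds $p_i$ in $W^{1,6}(\Omega)$ and $j_i$ in $L^6(\Omega)$.

The first equation in \eqref{hom} now yields $\|\theta\|_{W^{2,4}(\Omega)}\lesssim1+\|\theta\|_{C^1(\overline\Omega)}$. Suppose that $\|\theta_m\|_{C^1}\to\infty$ along a sequence of solutions. A subsequence of $\theta_m/\|\theta_m\|_{C^1}$ would then converge in $C^1(\overline\Omega)$ to a function of norm one. But it tends to zero in measure, because $\log\theta_m$ is bounded in $L^2(\Omega)$ by \eqref{hombd}. This contradiction shows that the solutions of \eqref{hom} are bounded in $C^1(\overline\Omega)^2$, and Proposition~\ref{prop:step} is proved.

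\end{document}
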